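\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Lap}{\mathcal{L}}

\begin{document}

\begin{center}
{\Large\bf The Elsner--Peterson theorem fails in $L^p$ for every $p\neq 2$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{center}
{\small\sc ABSTRACT}\\
\vspace{4mm}
\begin{minipage}{12.5cm}
Elsner and Peterson proved that bounded imaginary shifts of the frequencies do not affect the completeness of a system of exponentials in $L^2(-\pi,\pi)$. The statement is known to fail in $L^1$ and in $C$. We settle the remaining cases by showing that it fails in $L^p$ for every $p\neq2$, even for separated real frequencies and shifts which tend to zero. We also obtain a counterpart for the M\"untz--Sz\'asz problem: for $p\ne2$, completeness in $L^p(0,\infty)$ is not determined by the imaginary parts of the exponents and the asymptotic size of their real parts. The same tools show that Levinson's extension of Sz\'asz's theorem is sharp in $C[0,1]$ and in $L^p$ for $p>2$.
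\end{minipage}
\end{center}

\vspace{5mm}

\section{Introduction}

The stability of completeness under changes of the frequencies is one of the oldest themes of nonharmonic Fourier analysis; accounts can be found in (\cite{Levinson-40}, \cite{Redheffer}, \cite{Sed-book}, \cite{Young-book}). In $L^2$, one can often move the zeros of a Fourier or Laplace transform by multiplying it by a bounded function, such as a Blaschke product, and then appeal to Plancherel's theorem. Two classical results of this kind are the Elsner--Peterson theorem on an interval and Sz\'asz's theorem on the half-line. This paper determines how much of the stability expressed by these theorems survives in $L^p$.

We begin with the interval. Write $Y_p=L^p(-\pi,\pi)$ for $1\le p<\infty$ and $Y_\infty=C[-\pi,\pi]$. For a sequence $\Lambda=(\lambda_n)$ of distinct complex numbers, let $E(\Lambda)=\{e^{i\lambda_nt}\}$. A system is complete if its linear span is dense. Suppose that $\Lambda$ and $\Lambda'$ satisfy
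\begin{equation}\label{EP}
\Re\lambda_n=\Re\lambda_n'\ \hbox{ for all } n,\qquad \sup_n\,\bigl(|\Im\lambda_n|+|\Im\lambda_n'|\bigr)<\infty .
\end{equation}
Then $E(\Lambda)$ is complete in $Y_2$ if and only if $E(\Lambda')$ is. This is due to Elsner \cite{Elsner} and Peterson \cite{Peterson}, see also Young \cite{Young-76}. Sedletskii showed that the theorem is false in $Y_1$ and in $Y_\infty$, see (\cite{Sed-78}, \cite{Sed-book}, \cite{Young-book}). Whether it holds in $L^p(-\pi,\pi)$ for $1<p<\infty$, $p\neq2$, has to our knowledge been open since then.

We show that the answer is negative for every such $p$. In Theorem \ref{main}, the sequence $\Lambda$ is real and separated, $|\lambda_n-n|\le2$, and $\lambda_n'-\lambda_n\to0$. One pair serves for all $p<2$ and another for all $p>2$. It follows that, under (\ref{EP}), completeness of $E(\Lambda)$ in $Y_p$ forces completeness of $E(\Lambda')$ in $Y_r$ exactly when $r\le2\le p$. For $2<p<\infty$, the failure already occurs for Levinson's frequencies $n-\delta\operatorname{sgn}n$. The proof of Theorem \ref{main} uses the classical contrast between the norms of Dirichlet kernels and of Rudin--Shapiro polynomials. The new point is a rational factor which makes the first of two prescribed polynomials appear in the annihilating function, and the second appear as soon as some zeros are pushed off the real axis.

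On the half-line, write $X_p=L^p(0,\infty)$ for $1\le p<\infty$ and $X_\infty=C_0[0,\infty)$. For distinct points $\lambda_n$ of the right half-plane $\mathbb{C}_+$, let $\mathcal{E}(\Lambda)=\{e^{-\lambda_nt}\}$. After the substitution $x=e^{-t}$, its completeness in $X_p$ becomes that of $\{x^{\lambda_n-1/p}\}$ in $L^p[0,1]$, or of $\{1,x^{\lambda_n}\}$ in $C[0,1]$. Sz\'asz \cite{Szasz} proved that $\mathcal{E}(\Lambda)$ is complete in $X_2$ if and only if the series
\begin{equation}\label{Szasz}
\sum_n\frac{\Re\lambda_n}{1+|\lambda_n|^2}
\end{equation}
diverges. The M\"untz--Sz\'asz problem asks for a corresponding criterion when $p\neq2$, see \cite{Sed-86}. Improving on Sz\'asz and on Siegel \cite{Siegel}, Levinson \cite{Levinson-74} showed that convergence of (\ref{Szasz}) implies incompleteness in $X_\infty$ provided that
\begin{equation}\label{region}
\Re\lambda_n\ge e^{-\theta(|\lambda_n|)},
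\end{equation}
where $\theta\geq0$ is nondecreasing and $\int_1^\infty\theta(x)x^{-2}dx<\infty$. An example of Lax, given in \cite{Siegel}, shows that some restriction is needed. Ladygin \cite{Ladygin} studied the validity of Sz\'asz's criterion for $p<2$. The analogous problem in the disc concerns the zero sets of power series with coefficients in $\ell^q$. There, Vinogradov found non-Blaschke zero sets for $q>2$, see \cite{CMR}. Abakumov, Chalendar and Poltoratski \cite{ACP} have recently given polygonal and random Blaschke sequences which are uniqueness sets for all $q<2$.

The convergence of (\ref{Szasz}) is unaffected if $\Lambda$ is replaced by $\Lambda'$ with
\begin{equation}\label{MS}
\Im\lambda_n'=\Im\lambda_n\ \hbox{ for all } n,\qquad \Re\lambda_n'/\Re\lambda_n\to1 .
\end{equation}
In Theorem \ref{half} we prove that, for every $p\neq2$, such a change can destroy completeness in $X_p$. This does not describe the complete systems. It shows that no series or density test which is insensitive to (\ref{MS}) can describe them. Finally, Theorem \ref{sharp} shows that Levinson's integral condition cannot be weakened for any $2<p\le\infty$.

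\section{Exponential systems on an interval}

From now on $q$ is the exponent conjugate to $p$. We shall use the optimal convexity inequality of complex $L^r$ spaces, see \cite{BCL}: for $1<r\le2$,
\begin{equation}\label{BCL}
\tfrac12\bigl(\|x+y\|_r^2+\|x-y\|_r^2\bigr)\ge\|x\|_r^2+(r-1)\|y\|_r^2,
\end{equation}
and the reverse inequality holds for $2\le r<\infty$.

In this section, norms are taken with respect to $dt/2\pi$ on $(-\pi,\pi)$. The dual $Y_p^*$ is regarded as a space of measures on $[-\pi,\pi]$, a function $u$ being identified with $u\,dt/2\pi$. We put $\hat\nu(z)=\int e^{izt}d\nu(t)$. Thus $E(\Lambda)$ is incomplete in $Y_p$ if and only if $\hat\nu$ vanishes on $\Lambda$ for some nonzero $\nu\in Y_p^*$. If $\hat\nu(a)=0$, then Fubini's theorem gives
\begin{equation}\label{divide}
\frac{\hat\nu(z)}{z-a}=\hat d(z),\qquad d(x)=-2\pi i\,e^{-iax}\int_{[-\pi,x]}e^{iat}\,d\nu(t),
\end{equation}
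and the function $d$ is bounded.

Our examples are built by moving finitely many zeros at a time. We start from a function $F_0=\hat u_0$ with simple zeros such that, for some $c_0>0$,
\begin{equation}\label{lower}
|F_0(z)|\ge c_0\,|z|^{-1}e^{\pi|\Im z|}
\end{equation}
on the circles $|z|=\rho$, for an unbounded set of radii $\rho$. The first proposition takes care of the passage to the limit.

\begin{Proposition}\label{limit}
Let $b_k\in[1,\infty)$. Suppose that functions $F_k=F_{k-1}M_k=\hat u_k$, $k\ge1$, with simple zeros are constructed successively, where $M_k$ is rational, $M_k(\infty)=1$ and $k<\|u_k\|_{b_k}<\infty$. One can prescribe numbers $\rho_k\ge k$ and $\gamma_k>0$, in terms of $F_0,\dots,F_{k-1}$ only, with the following property. If
\begin{equation}\label{close}
|M_k(z)-1|\le\gamma_k\quad\hbox{for } |z|\le\rho_k,\quad k\geq 1,
\end{equation}
then $F_k$ converges locally uniformly to an entire function $F$ which has the same zeros as $F_{k-1}$ in $|z|\le\rho_k$. Moreover, if $Z$ is the zero set of $F$, then $E(Z)$ is complete in $Y_p$ whenever $q\ge b_k$ for all large $k$.
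\end{Proposition}

\begin{proof}[Proof of Proposition \ref{limit}]
For a trigonometric polynomial $v=\sum c_ne^{int}$ and an entire function $G$, put $\langle G,v\rangle=\sum c_nG(n)$, so that $\langle\hat\nu,v\rangle=\int v\,d\nu$. Once $u_l$ is known, duality and Fej\'er's theorem provide a trigonometric polynomial $v_l$ such that
\[
\|v_l\|_{b_l'}\le1,\qquad|\langle F_l,v_l\rangle|>l,
\]
where $b_l'$ is conjugate to $b_l$.

Choose $\rho_k\geq k$ among the radii for which (\ref{lower}) holds. We take it larger than the preceding radii and than the degrees of $v_1,\dots,v_{k-1}$, and such that $|M_1\cdots M_{k-1}|\ge1/2$ on $|z|=\rho_k$. Then choose $\gamma_k\le2^{-k}$ so small that, under (\ref{close}), the finitely many strict inequalities $|\langle F_{k-1},v_l\rangle|>l$, $l<k$, pass from $F_{k-1}$ to $F_k$.

On $|z|\le\rho_k$, the product $\prod_{l\ge k}M_l$ converges uniformly and has modulus at least $\prod_{l\geq1}(1-2^{-l})>1/4$. This gives the convergence and the assertion about zeros. It also gives
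\[
|F(z)|\ge\tfrac18|F_0(z)|\ \hbox{ on } |z|=\rho_k,\qquad|\langle F,v_k\rangle|\ge k .
\]
Suppose that $0\ne\nu\in Y_p^*$ and that $\hat\nu$ vanishes on $Z$. The entire function $\hat\nu/F$ is $O(\rho_k)$ on $|z|=\rho_k$, so it is a nonzero polynomial of degree at most one. Using (\ref{divide}) if the degree is one, we find $\nu_1\in Y_p^*$ with $F=\hat\nu_1$. For large $k$ we have $p\le b_k'$, and therefore $\|v_k\|_p\le1$. On the other hand $|\int v_k\,d\nu_1|\ge k$, which is impossible.
\end{proof}

Let $S(z)=\sin(\pi z)/(\pi z)$. Denote by $\mathcal{R}$ the set of rational functions $R$ with $R(\infty)=1$ whose poles are simple and lie at nonzero integers. For $R\in\mathcal{R}$, the partial fraction expansion of $R(z)/z$ shows that $SR=\widehat{u_R}$, where
\[
u_R(t)=\sum_{n\in\mathbb{Z}}(SR)(n)\,e^{-int}.
\]
Only $n=0$ and the poles of $R$ contribute to this sum. We now introduce the rational factor mentioned in the introduction.

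\begin{Proposition}\label{block}
Fix $R\in\mathcal{R}$, $c>0$, signs $\tau_1,\dots,\tau_N\in\{-1,1\}$ and real numbers $\eta_1,\dots,\eta_N$. For a positive even integer $L$, put $A_j=\lfloor\sqrt{cjL}\rfloor+\frac12$, $w_j=z-jL$ and
\begin{equation}\label{factor}
M(z)=\prod_{j=1}^N\frac{(w_j-A_j)\,\bigl(w_j-\tau_j(A_j+1)\bigr)\,(w_j-i\eta_j)}{(w_j-1)\,(w_j+1)\,w_j}.
\end{equation}
Then $RM\in\mathcal{R}$ for large $L$. As $L\to\infty$, we have $M\to1$ locally uniformly and, uniformly in $t$,
\begin{equation}\label{increment}
u_{RM}(t)=u_R(t)+ic\sum_{j=1}^N\tau_j\bigl(\sin t+\eta_j(1+\cos t)\bigr)e^{-ijLt}+o(1).
\end{equation}
\end{Proposition}

\begin{proof}[Proof of Proposition \ref{block}]
For large $L$, the points $jL$ and $jL\pm1$ are distinct and are not poles of $R$, so $RM\in\mathcal{R}$. The $j$-th factor of (\ref{factor}) is $1+O(L^{-1/2})$ in the region $|w_j|\ge L/2$. Hence $M\to1$ locally uniformly. In particular, the coefficients of $u_{RM}$ at $0$ and at the poles of $R$ tend to those of $u_R$.

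The remaining coefficients sit at the $3N$ points $z=jL+w$ with $w\in\{-1,0,1\}$. At such a point, $R$ and all the factors of index different from $j$ tend to $1$, while
\[
\frac{(w-A_j)\bigl(w-\tau_j(A_j+1)\bigr)}{jL+w}\longrightarrow c\,\tau_j .
\]
Since $L$ is even, it follows that
\[
(SRM)(jL+w)\longrightarrow c\,\tau_j\,\frac{(w-i\eta_j)\sin\pi w}{\pi w(w^2-1)} .
\]
The last fraction, extended by continuity, equals $(1+i\eta_j)/2$, $i\eta_j$ and $-(1-i\eta_j)/2$ at $w=-1$, $0$ and $1$, respectively. Multiplying these numbers by $e^{-iwt}$ and adding, we get $i\sin t+i\eta_j(1+\cos t)$.
\end{proof}

The main result can now be proved.

\begin{Theorem}\label{main}
Let $J$ be either $[1,2)$ or $(2,\infty]$. There exist real numbers $\lambda_n$, numbers $h_n\ge0$ and signs $\omega_n$, indexed by $n\in\mathbb{Z}\setminus\{0\}$, such that
\[
|\lambda_n-n|\le2,\qquad|\lambda_n-\lambda_m|\ge\tfrac12\ \ (n\neq m),\qquad\lim_{|n|\to\infty}h_n=0,
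\]
and such that the following assertions hold for every $p\in J$.
\begin{itemize}
\item[(1)] The systems $\{e^{i\lambda_nt}\}$ and $\{e^{i(\lambda_n+ih_n)t}\}$ are incomplete in $Y_p$.
\item[(2)] The system $\{e^{i(\lambda_n+i\omega_nh_n)t}\}$ is complete in $Y_p$.
\end{itemize}
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Put
\[
(a_k,b_k)=\begin{cases}\bigl(\infty,\ 2+\frac1k\bigr)&\hbox{if } J=[1,2);\\[1mm] \bigl(2-\frac1{k+1},\ 1\bigr)&\hbox{if } J=(2,\infty].\end{cases}
\]
We first observe that, for each $k$, there are polynomials
\[
P(t)=\sum_{j=1}^N\tau_je^{-ijt},\qquad Q(t)=\sum_{j=1}^N\tau_j'e^{-ijt},\qquad\tau_j,\tau_j'\in\{-1,1\},
\]
for which $\|Q\|_{b_k}/\|P\|_{a_k}$ is as large as we wish. Indeed, if all the signs are $+1$, the $L^r$ norm is of order $N^{1-1/r}$ for fixed $1<r<\infty$. If $N$ is a power of $2$, the Rudin--Shapiro signs \cite{Rudin} give a supremum norm at most $\sqrt{2N}$, and hence an $L^1$ norm at least $\sqrt{N/2}$. When $J=[1,2)$ we use the Rudin--Shapiro signs for $P$ and constant signs for $Q$. When $J=(2,\infty]$ we do the opposite.

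We construct three sequences $R_k^0$, $R_k^+$, $R_k^*$ in $\mathcal{R}$, all equal to $1$ for $k=0$, and denote the associated trigonometric polynomials by $u_k^0$, $u_k^+$, $u_k^*$. Proposition \ref{limit} will be applied to $F_k=SR_k^*$. Note that $F_0=S$ satisfies (\ref{lower}) on circles of half-integer radius.

At step $k$, choose $P$ and $Q$ so that, with $c=2^{-k-3}/\|P\|_{a_k}$,
\begin{equation}\label{large}
c\,k^{-1}\|Q\|_{b_k}>k+\|u_{k-1}^*\|_{b_k}.
\end{equation}
Multiply $R_{k-1}^0$, $R_{k-1}^+$ and $R_{k-1}^*$ by the factor (\ref{factor}), with the same $c$, $\tau_j$ and $L$, and with
\[
\eta_j=0,\qquad\eta_j=1/k,\qquad\eta_j=\tau_j\tau_j'/k,
\]
respectively. This defines $R_k^0$, $R_k^+$ and $R_k^*$. By (\ref{increment}), the increments of $u^0$ and $u^+$ have $L^{a_k}$ norm at most $3c\|P\|_{a_k}+o(1)$. So, for large $L$,
\begin{equation}\label{small}
\|u_k^0-u_{k-1}^0\|_{a_k}\le2^{-k-1},\qquad\|u_k^+-u_{k-1}^+\|_{a_k}\le2^{-k-1}.
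\end{equation}
For the third sequence, (\ref{increment}) reads
\[
u_k^*(t)-u_{k-1}^*(t)=ic\,\sin t\;P(Lt)+ic\,k^{-1}(1+\cos t)\,Q(Lt)+o(1).
\]
Because $L$ is even, the average of the right-hand side and of its translate by $\pi$ is $ick^{-1}Q(Lt)+o(1)$. Averaging does not increase norms, so (\ref{large}) yields $\|u_k^*\|_{b_k}>k$ for large $L$.

We fix $L$ so large that these inequalities hold and that the factor $R_k^*/R_{k-1}^*$ satisfies (\ref{close}). We also require that all $A_j$ exceed $2$, and that the intervals $[jL-A_j-2,\,jL+A_j+2]$ be disjoint and lie to the right of $0$ and of all such intervals from earlier steps. All zeros then remain simple.

Let $\Lambda$ be the set obtained from $\mathbb{Z}\setminus\{0\}$ by replacing, at every step and for every $j$, the two integers $jL\pm1$ by the two half-integers $jL+A_j$ and $jL+\tau_j(A_j+1)$. This set is $\frac12$-separated. The replacements take place in disjoint intervals, so its increasing enumeration with $\lambda_n=n$ for $n<0$ satisfies $|\lambda_n-n|\le2$. If $\lambda_n$ is a centre $jL$ of step $k$, put $h_n=1/k$ and $\omega_n=\tau_j\tau_j'$. Otherwise put $h_n=0$ and $\omega_n=1$.

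Let $p\in J$. Then $b_k\le q\le a_k$ for all large $k$. By (\ref{small}), the sequences $u_k^0$ and $u_k^+$ converge in $L^q$. Their limits lie within $1/2$ of the constant $1$ in $L^1$, so they are nonzero. Their transforms vanish at all the points $\lambda_n$ and $\lambda_n+ih_n$, respectively, which proves (1). The zeros of $\lim SR_k^*$ are the points $\lambda_n+i\omega_nh_n$, so (2) follows from Proposition \ref{limit}.
\end{proof}

\begin{Corollary}\label{pairs}
Let $1\le p,r\le\infty$. The following assertions are equivalent.
\begin{itemize}
\item[(1)] Whenever (\ref{EP}) holds and $E(\Lambda)$ is complete in $Y_p$, the system $E(\Lambda')$ is complete in $Y_r$.
\item[(2)] $r\le2\le p$.
\end{itemize}
\end{Corollary}

\begin{proof}[Proof of Corollary \ref{pairs}]
Completeness in $Y_p$ implies completeness for all smaller exponents. Hence (2) implies (1) by the Elsner--Peterson theorem. If $p<2$, Theorem \ref{main} gives a pair in which one system is complete in $Y_p$ and the other is incomplete even in $Y_1$. If $r>2$, it gives a pair in which one system is complete even in $Y_\infty$ and the other is incomplete in $Y_r$.
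\end{proof}

\begin{Remark}
The sequences $(\lambda_n+ih_n)$ and $(\lambda_n+i\omega_nh_n)$ differ only by reflection of some points in the real axis. The quotient $R_k^*/R_k^+$ is the reciprocal of a Blaschke product of the upper half-plane, so the two limiting generating functions have the same modulus on $\mathbb{R}$. For $p\ne2$, this modulus therefore does not determine completeness.
\end{Remark}

When $p>2$, no irregularity of the real sequence is needed. The next result concerns the frequencies which Levinson \cite{Levinson-40} used to show that his completeness theorem on an interval is best possible.

\begin{Theorem}\label{regular}
Let $2<p<\infty$, $\frac14<\delta<\frac1{2q}$ and $\lambda_n=n-\delta\operatorname{sgn}n$ for $n\neq0$. Then $\{e^{i\lambda_nt}\}$ is incomplete in $Y_p$, but there are real numbers $h_n\to0$ such that $\{e^{i(\lambda_n+ih_n)t}\}$ is complete in $Y_p$.
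\end{Theorem}

\begin{proof}[Proof of Theorem \ref{regular}]
The function $u_0(t)=(2\cos\frac t2)^{-2\delta}/\Gamma(1-2\delta)$ lies in $L^q$. By Cauchy's beta integral, its transform is
\[
F_0(z)=\frac1{\Gamma(1-\delta+z)\Gamma(1-\delta-z)}=\frac{\Gamma(z+\delta)}{\Gamma(z+1-\delta)}\,\frac{\sin\pi(z+\delta)}\pi .
\]
The zeros of $F_0$ are the $\lambda_n$, which gives the known incompleteness. Stirling's formula and the evenness of $F_0$ show that (\ref{lower}) holds on circles of large integer radius, and that $|F_0'(\lambda_n)|\ge c_1n^{2\delta-1}$ for $n\ge1$, with $c_1>0$.

We apply Proposition \ref{limit} with $b_k=q$. At step $k$, fix $0<\varepsilon\le1/k$ with $e^{2\varepsilon}-1\le\gamma_k$. Take an integer $N\ge2\rho_k$ larger than all the indices used so far, and put
\[
M_k(z)=\prod_{N<n\le2N}\Bigl(1-\frac{ih_n}{z-\lambda_n}\Bigr),\qquad h_n=\pm\varepsilon .
\]
Condition (\ref{close}) holds for every choice of signs. We insert the factors one at a time. Let $G=\hat v$ be the function obtained just before $\lambda_n$ is moved. By (\ref{divide}), $G(z)/(z-\lambda_n)=\hat d(z)$ with $d$ bounded. Every factor already inserted has modulus at least $1$ on $\mathbb{R}$, so
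\[
\|d\|_q\ge|\hat d(\lambda_n)|=|G'(\lambda_n)|\ge|F_0'(\lambda_n)| .
\]
The next function is the transform of $v-ih_nd$. By (\ref{BCL}), one of the two signs gives
\[
\|v-ih_nd\|_q^2\ge\|v\|_q^2+(q-1)\,\varepsilon^2c_1^2\,n^{4\delta-2}.
\]
With these choices, $\|u_k\|_q^2\ge(q-1)\varepsilon^2c_1^2N(2N)^{4\delta-2}$. Since $\delta>1/4$, this exceeds $k^2$ when $N$ is large. We set $h_n=0$ for the indices which are never used, and Proposition \ref{limit} completes the proof.
\end{proof}

\section{Connection to the M\"untz--Sz\'asz problem}

Norms now refer to Lebesgue measure, and $\Lap\nu(s)=\int_{[0,\infty)} e^{-st}d\nu(t)$. The system $\mathcal{E}(\Lambda)$ is incomplete in $X_p$ if and only if $\Lap\nu$ vanishes on $\Lambda$ for some nonzero $\nu\in X_p^*$. In that case
\begin{equation}\label{smooth}
u=\nu*e^{-t}\ \hbox{ is nonzero, lies in } L^q\cap L^\infty, \hbox{ and } \Lap u=0 \hbox{ on } \Lambda .
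\end{equation}
In particular, completeness in $X_p$ implies completeness for all larger exponents.

For $p>2$ we need two estimates which go in opposite directions. For an integer $n\ge1$ and $0<\sigma\le1$, consider the rectangle
\[
\Omega(n,\sigma)=\{s:\ \sigma\le\Re s\le4\sigma,\ |\Im s-n|\le2\}.
\]
Call a probability measure $K$-\emph{regular} if it gives mass at most $Kr$ to every disc of radius $r$. The first estimate is a variant of Jensen's inequality for Hardy spaces.

\begin{Proposition}\label{Jensen}
For every nonzero $u\in L^2(0,\infty)$ there are numbers $\beta_n\ge0$ with $\sum\beta_n/n^2<\infty$ such that
\[
\int\log|\Lap u|\,d\mu\ge-K\beta_n
\]
for all $n$, $\sigma$, $K$ and every $K$-regular measure $\mu$ on $\Omega(n,\sigma)$.
\end{Proposition}

\begin{proof}[Proof of Proposition \ref{Jensen}]
The canonical factorization in $H^2(\mathbb{C}_+)$, see Chapter 11 of \cite{Duren}, gives
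\[
-\log|\Lap u(s)|\le\kappa\Re s+\sum_aG(s,a)+\int_{\mathbb{R}}\frac{\Re s}{|s-ix|^2}\,dm(x).
\]
Here $\kappa\ge0$, the zeros $a$ satisfy $\sum\Re a/(1+|a|^2)<\infty$, the measure $m\geq 0$ satisfies $\int(1+x^2)^{-1}dm<\infty$, and
\[
G(s,a)=\frac12\log\Bigl(1+\frac{4\Re s\,\Re a}{|s-a|^2}\Bigr)\le2\Re a\,\frac{\Re s}{|s-a|^2}.
\]
We claim that, with an absolute constant $C$,
\begin{equation}\label{potentials}
\int G(s,a)\,d\mu(s)\le\frac{CK\Re a}{1+|a-in|^2},\qquad\int\frac{\Re s\;d\mu(s)}{|s-ix|^2}\le\frac{CK}{1+(x-n)^2}.
\end{equation}
We treat both inequalities together, writing $a=ix$ in the second one. The rectangle lies in the disc $|s-in|\le5$. Hence $K\ge1/5$, and the claim follows from pointwise bounds when $|a-in|\ge10$.

When $|a-in|<10$, we use the inequality $\int\psi(|s-a|)\,d\mu(s)\le K\int_0^\infty\psi(r)\,dr$, which holds for all nonincreasing $\psi\ge0$. If $0\le\Re a\le\sigma/2$, it gives
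\[
\int\frac{\Re s}{|s-a|^2}\,d\mu(s)\le4\sigma K\int_0^\infty\frac{dr}{\max(r,\sigma/2)^2}=16K .
\]
If $\Re a>\sigma/2$, it gives
\[
\int G(s,a)\,d\mu(s)\le\frac K2\int_0^\infty\log\Bigl(1+\frac{16\sigma\Re a}{r^2}\Bigr)dr=2\pi K\sqrt{\sigma\Re a}\le9K\Re a .
\]
This proves (\ref{potentials}). We may therefore take for $\beta_n$ an absolute constant times
\[
\kappa+\sum_a\frac{\Re a}{1+|a-in|^2}+\int_{\mathbb{R}}\frac{dm(x)}{1+(x-n)^2}.
\]
For every $n$, either $n\ge|a|/2$ or $|a-in|\ge|a|/2$. Consequently
\[
\sum_{n\ge1}\frac1{n^2(1+|a-in|^2)}\le\frac{C}{1+|a|^2},
\]
and the convergence of $\sum\beta_n/n^2$ follows.
\end{proof}

The second estimate says that a Laplace transform which vanishes at suitable random points is small on average. Random zeros were used in this spirit for the Wiener algebra by Gluskin, Meyer and Pajor \cite{GMP}, and for $\ell^q$ in \cite{ACP}. We rely on the contraction principle, see Theorem 4.12 of \cite{LT} and its proof: for a bounded set $A\subset\mathbb{R}^N$ and independent symmetric signs $\omega_j$,
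\[
\mathbb{E}\sup_{x\in A}\sum_j\omega_j|x_j|\le\mathbb{E}\sup_{x\in A}\sum_j\omega_jx_j .
\]

\begin{Proposition}\label{sample}
Let $2<p\le3$ and $N\ge1/(20\sigma)$. Let $\mu_1,\dots,\mu_N$ be probability measures on $\Omega(n,\sigma)$ whose mean $\mu$ is $K$-regular. There are distinct points $\zeta_j\in\operatorname{supp}\mu_j$ with the following property. If $0\ne u\in L^q\cap L^2$ and $\Lap u$ vanishes at $\zeta_1,\dots,\zeta_N$, then the numbers of Proposition \ref{Jensen} satisfy
\begin{equation}\label{gain}
K\beta_n\ge\Bigl(\frac12-\frac1p\Bigr)\log\frac1\sigma-\log\bigl(30\|u\|_q\bigr).
\end{equation}
\end{Proposition}

\begin{proof}[Proof of Proposition \ref{sample}]
Let $Z_j$ be independent random points with laws $\mu_j$, and put
\[
\Delta=\sup_{\|u\|_q\le1}\ \sum_{j=1}^N\Bigl(\int|\Re\Lap u|\,d\mu_j-|\Re\Lap u(Z_j)|\Bigr).
\]
Symmetrization, the contraction principle and duality give
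\[
\mathbb{E}\Delta\le2\,\mathbb{E}\sup_{\|u\|_q\le1}\sum_j\omega_j|\Re\Lap u(Z_j)|\le2\,\mathbb{E}\Bigl\|\sum_j\omega_je^{-Z_jt}\Bigr\|_p .
\]
We have $\|e^{-Z_jt}\|_p\le\sigma^{-1/p}$. By the reverse form of (\ref{BCL}), it follows that $\mathbb{E}\Delta\le2\sqrt{2N}\,\sigma^{-1/p}$. The $\mu_j$ have no atoms, so there is a realization $(\zeta_j)$ with distinct points for which $\Delta\le\mathbb{E}\Delta$. If $\Lap u$ vanishes at these points, we apply this bound to $u/\|u\|_q$ and $iu/\|u\|_q$ and obtain
\[
\int|\Lap u|\,d\mu\le4\sqrt2\,N^{-1/2}\sigma^{-1/p}\|u\|_q\le30\,\sigma^{1/2-1/p}\|u\|_q .
\]
Now (\ref{gain}) follows from the concavity of the logarithm and Proposition \ref{Jensen}.
\end{proof}

We come to the half-line counterpart of Theorem \ref{main}. The arithmetic progressions in its proof play the role which regular polygons play in the disc, see (\cite{ACP}, \cite{CMR}).

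\begin{Theorem}\label{half}
Let $J$ be either $[1,2)$ or $(2,\infty]$. There are sequences $\Lambda$ and $\Lambda'$ of distinct points of $\mathbb{C}_+$ which satisfy (\ref{MS}) and such that, for every $p\in J$, the system $\mathcal{E}(\Lambda)$ is incomplete in $X_p$ while $\mathcal{E}(\Lambda')$ is complete in $X_p$.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{half}]
1) Let $J=(2,\infty]$. Starting from $u_0=e^{-t}$, define $u_k\in L^1$ by
\[
\Lap u_k(s)=\Lap u_{k-1}(s)\,\bigl(1-e^{-Ts}\phi(s)\bigr),\qquad\phi(s)=\frac{e\,(1-i)\,s}{s+n},
\]
where the integer $n=n_k$ and the number $T=T_k$ are to be chosen. We have
\[
\|u_k-u_{k-1}\|_1=e\sqrt2\,\bigl\|u_{k-1}-u_{k-1}*(ne^{-nt})\bigr\|_1 .
\]
This does not depend on $T$ and tends to $0$ as $n\to\infty$. On the disc $D=\{|s-in|\le2\}$, the function $\phi$ tends uniformly to $e$. We fix $n=n_k>n_{k-1}+4$, where $n_0=0$, so that $\|u_k-u_{k-1}\|_1\le2^{-k-1}$ and $|\log\phi-1|\le1/2$ on $D$. We then put $p_k=2+1/k$ and fix $T\ge20$ so that
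\begin{equation}\label{T}
\Bigl(\frac12-\frac1{p_k}\Bigr)\log T\ge k^2n_k^2 .
\end{equation}

There are $N\ge T/10$ integers $j$ with $2\pi j/T\in[n,n+1]$. For each of them, the continuous map $s\mapsto(2\pi ij+\log\phi(s))/T$ sends $D$ into itself, and so has a fixed point $z_j$. This point satisfies
\[
\Lap u_k(z_j)=0,\qquad|Tz_j-2\pi ij-1|\le\tfrac12 .
\]
Let $\Lambda$ consist of the points $z_j$ of all steps. The functions $u_k$ converge in $L^1$ to a nonzero function whose Laplace transform vanishes on $\Lambda$. So $\mathcal{E}(\Lambda)$ is incomplete in $X_\infty$, and hence in every $X_p$.

At step $k$, put $\sigma=1/(2T)$, so that $\sigma\le\Re z_j\le3\sigma$. Let $\mu_j$ be the uniform distribution on the horizontal segment $[z_j,z_j+\sigma/k]\subset\Omega(n,\sigma)$. A disc of radius $r$ meets at most $2rT+1$ of these segments, and each $\mu_j$ gives it mass at most $\min(1,2rk/\sigma)$. Its mass for the mean measure is therefore at most $(2rT+2rk/\sigma)/N\le60kr$. Proposition \ref{sample}, with exponent $p_k$ and $K=60k$, provides points $\zeta_j$ on these segments. Let $\Lambda'$ consist of the points $\zeta_j$ of all steps. Each step contributes finitely many points, so (\ref{MS}) holds.

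Suppose that $\mathcal{E}(\Lambda')$ is incomplete in $X_p$ for some $p>2$, and take $u$ as in (\ref{smooth}). The norms $\|u\|_r$ are bounded for $q\le r\le2$. By (\ref{gain}) and (\ref{T}), we get $60k\beta_{n_k}\ge k^2n_k^2-O(1)$ for large $k$. This contradicts $\sum\beta_n/n^2<\infty$.

\medskip

2) Let $J=[1,2)$. For $T>0$, put $\Gamma_T=\{(1+2\pi ij)/T:\ j\in\mathbb{Z}\}$. Suppose that $u\in L^\infty$ and $\Lap u=0$ on $\Gamma_T$. Then all the Fourier coefficients of the $T$-periodization of $e^{-t/T}u(t)$ vanish. Hence
\[
u(t)=-\sum_{m\ge1}e^{-m}u(t+mT),\qquad|u(t)|\le\frac{\|u\|_\infty}{e-1},
\]
for almost every $t\in(0,T)$. Since $e-1>1$, it follows that $\mathcal{E}(\bigcup_k\Gamma_{T_k})$ is complete in $X_1$ whenever $T_k\to\infty$.

We now perturb such a union into a zero set. We construct $F_k=\Lap u_k$, continuous on $\Re s\geq0$, with $|F_k(s)|\le C_k|s+1|^{-2}$. We start from $u_0=te^{-t}$. At step $k$, put $\varepsilon=1/(k+1)$ and choose constants $A$, $B$ so that
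\[
g(w)=\frac{Aw+B}{(w+1)^3}\quad\hbox{satisfies}\quad g(1+\varepsilon)=-1,\quad g(1-\varepsilon)=1 .
\]
With independent symmetric signs $\omega_j$, set
\[
g_j(s)=g(Ts-2\pi ij),\qquad F_k=F_{k-1}\prod_{j\in\mathbb{Z}}(1+\omega_jg_j).
\]
The series $\sum_j|g_j|$ converges locally uniformly on $\Re s\ge0$ and is bounded there by a constant independent of $T$. So the partial products are bounded independently of $T$ and of the signs. Also, $F_k$ vanishes at all the points
\begin{equation}\label{moved}
(1+\omega_j\varepsilon+2\pi ij)/T,\qquad j\in\mathbb{Z}.
\end{equation}

Fix $2<r<\infty$, with conjugate exponent $r'$. Below, norms of analytic functions are taken on the imaginary axis, and $C$ does not depend on $T$. Inserting the factors one at a time, we can write $u_k-u_{k-1}=\sum_j\omega_jd_j$. Here $\Lap d_j$ is $F_{k-1}g_j$ times a partial product, so $d_j$ depends only on the signs inserted before $\omega_j$. By the Hausdorff--Young inequality and dominated convergence, the series converges in $L^r$ and $\|d_j\|_r\le C\|F_{k-1}g_j\|_{r'}$. Moreover,
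\[
\sup_j\|F_{k-1}g_j\|_{r'}^{r'}\le C/T,\qquad\sum_j\|F_{k-1}g_j\|_{r'}^{r'}\le C .
\]
Applying the reverse form of (\ref{BCL}) at each insertion, we obtain
\[
\mathbb{E}\|u_k-u_{k-1}\|_r^2\le C\sum_j\|F_{k-1}g_j\|_{r'}^2\le C\,T^{1-2/r'},
\]
which tends to $0$ as $T\to\infty$. We can thus fix $T=T_k>4T_{k-1}$, where $T_0=1$, and a choice of signs such that
\[
\|u_k-u_{k-1}\|_r\le2^{-k-1}\|u_0\|_3
\]
for $r=2+1/k$ and $r=3$. By H\"older's inequality, the same bound holds for all intermediate $r$.

The sequence $u_k$ converges in $L^r$, for each $2<r\le3$, to a nonzero function. Its Laplace transform vanishes at the points (\ref{moved}) of all steps, and these points are distinct. They therefore give an incomplete system in $X_p$ for $3/2\le p<2$, and hence for all $p<2$.

It remains to thin out both sets so that (\ref{MS}) holds. Let $(f_k)$ be a dense sequence in $X_1$ in which every term occurs infinitely often. For each $k$, choose a finite subset of $\bigcup_{l\ge k}\Gamma_{T_l}$ whose exponentials have a linear combination within $1/k$ of $f_k$. Let $\Lambda'$ be the union of these subsets. Then $\mathcal{E}(\Lambda')$ is complete in $X_1$, and hence in every $X_p$. The set $\Lambda'$ contains only finitely many points of each $\Gamma_{T_k}$, so the corresponding points (\ref{moved}) form the required sequence $\Lambda$.
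\end{proof}

\begin{Remark}
Sz\'asz's theorem and the argument of Corollary \ref{pairs} now give the following. Under (\ref{MS}), completeness of one system in $X_p$ forces completeness of the other in $X_r$ if and only if $p\le2\le r$.
\end{Remark}

Our last result is the converse of Levinson's theorem.

\begin{Theorem}\label{sharp}
Let $\theta\ge0$ be nondecreasing, with $\int_1^\infty\theta(x)x^{-2}dx=\infty$. There is a sequence $\Lambda$ of distinct points, with $|\lambda_n|\to\infty$, such that (\ref{region}) holds, the series (\ref{Szasz}) converges, and $\mathcal{E}(\Lambda)$ is complete in $X_p$ for every $2<p\le\infty$.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{sharp}]
Choose $p_n\in(2,3]$ tending to $2$ so slowly that
\[
\sum_{n\ge1}\Bigl(\frac12-\frac1{p_n}\Bigr)\frac{\theta(n)}{n^2}=\infty .
\]
Put $\sigma_n=e^{-\theta(n)}$ and $N_n=\lceil1/\sigma_n\rceil$. For each $n$, apply Proposition \ref{sample} with exponent $p_n$ to $N_n$ copies of the uniform distribution on $\sigma_n+i[n,n+\frac12]$, which is $4$-regular. Let $\Lambda$ be the set of all the points obtained. It satisfies (\ref{region}) because $\theta$ is nondecreasing. Its series (\ref{Szasz}) is at most $\sum N_n\sigma_n/n^2\le2\sum n^{-2}$.

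Suppose that $\mathcal{E}(\Lambda)$ is incomplete in $X_p$ for some $p>2$, and take $u$ as in (\ref{smooth}). Then (\ref{gain}) gives
\[
4\beta_n\ge\Bigl(\frac12-\frac1{p_n}\Bigr)\theta(n)-O(1)
\]
for large $n$, which contradicts $\sum\beta_n/n^2<\infty$.
\end{proof}

\begin{Example}
For $b\ge0$, take $\theta(x)=x/\log^b(e^b+x)$, and let $2<p\le\infty$. Combining Theorem \ref{sharp} with the theorems of Sz\'asz and Levinson, we see that divergence of (\ref{Szasz}) characterizes completeness in $X_p$ for all sequences in the region (\ref{region}) if and only if $b>1$. The case $b=0$ shows that Siegel's regions $\Re\lambda\ge\exp(-|\lambda|^\alpha)$, $\alpha<1$, cannot be enlarged to $\alpha=1$.
\end{Example}

\end{document}
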